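# The exact range of multilinear estimates for Calderón commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $n$-th order Calderón commutator on $\mathbb R^d$, $d\ge2$, and its maximal truncation, we give necessary and sufficient conditions for boundedness between Lorentz spaces. This sharpens the endpoint estimates of X. Lai and answers his question on the optimality of $L^{d,1}$. It also corrects his range $r\ge d/(d+n)$, which is too large when $n\ge2$. We further determine the optimal Muckenhoupt class, and treat rough kernels and Hardy–Sobolev symbols.

## 1. Introduction

Fix $d\ge2$ and $n\ge1$. For $A=(A_1,\dots,A_n)$ put
$$\mathcal C_*[A,f](x)=\sup_{0<\varepsilon<R}\Big|\int_{\varepsilon<|x-y|<R}K(x-y)\prod_{i=1}^n\frac{A_i(x)-A_i(y)}{|x-y|}\,f(y)\,dy\Big|.$$
We assign the value $\infty$ if one of these integrals is not absolutely convergent. The principal value $\mathcal C[A,f]$, wherever it exists, is dominated by $\mathcal C_*[A,f]$.

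Call $K$ *standard* if, for some $0<\delta_0\le1$,
$$|K(z)|\lesssim|z|^{-d},\qquad |K(z-h)-K(z)|\lesssim |h|^{\delta_0}|z|^{-d-\delta_0}\quad(|z|>2|h|),$$
and $\int_{R<|z|<2R}K(z)(z/|z|)^\alpha dz=0$ for all $R>0$ and $|\alpha|=n$.

Call $K$ *nondegenerate* if $\operatorname{Re}(\zeta K(z))\gtrsim|z|^{-d}$ on some open cone, for some $\zeta\in\mathbb C$. Every nonzero homogeneous standard kernel is nondegenerate. Examples are $|z|^{-d}$ for odd $n$ and $z_1|z|^{-d-1}$ for even $n$.

Throughout, $q_0=p$ and $1/r=\sum_{i=0}^n1/q_i>0$. We write $\mathcal A_\kappa$ for the Muckenhoupt classes. We study
$$\|\mathcal C_*[A,f]\|_{L^{r,t}(w)}\lesssim\|f\|_{L^{p,s_0}(w)}\prod_{i=1}^n\|\nabla A_i\|_{L^{q_i,s_i}(w)},\qquad A_i\in W^{1,1}_{\rm loc}.\tag{E}$$
Here $1\le q_i\le\infty$ and $0<s_i,t\le\infty$, with $s_i=q_i$ if $q_i\in\{1,\infty\}$. *Strong type* and *weak type* mean that all $s_i=q_i$, with $t=r$ and $t=\infty$ respectively.

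### Previous results

The case $n=1$ goes back to A. P. Calderón [Ca] and C. P. Calderón [CP]. For Lipschitz symbols and general $n$, see Coifman–Meyer [CM] and Christ–Journé [CJ]. Strong type for $r\ge1$, with all exponents above $1$, follows from Seeger–Smart–Street [SSS].

For $r<1$, the best results I know are Lai's. Theorem 1.1 of [L1] states, for $\mathcal C$ and $w=1$:

- strong type when $r>d/(d+n)$ and all exponents exceed $1$;
- weak type in the remaining cases with $r\ge d/(d+n)$, with $L^{d,1}$ replacing $L^d$ for the gradients;
- failure when $r<d/(d+n)$.

Remark 1.3 of [L1] asks whether $L^{d,1}$ can be enlarged to $L^{d,1+\varepsilon}$ in the estimate $L^{d,1}\times\dots\times L^{d,1}\times L^1\to L^{d/(d+n),\infty}$. Theorem 1.4 there treats $\mathcal C$ with rough kernels in $L\log L$. Theorem 1.1 of [L2] states the same range for $\mathcal C_*$, standard $K$, and $w\in\mathcal A_p\cap\bigcap_{i\ge1}\mathcal A_{\max(1,q_i/d)}$.

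### New results

Define
$$\sigma=\frac1p+\sum_{i=1}^n\Big(\frac1{q_i}-\frac1d\Big)_+,\qquad I_-=\{0\}\cup\{i\ge1:q_i<d\},\qquad I_+=\{i\ge1:q_i>d\}.$$

**Theorem 1.** *Let $K$ be standard and $w\in\mathcal A_1$. Then (E) holds in each of the following cases.*

**(I)** *$\sigma<1$ and $\displaystyle\frac1t\le\sum_{0\le i\le n,\ q_i>1}\frac1{s_i}$.*

**(II)** *$\sigma=1$, and*

- *(a) $s_i\le1$ whenever $i\ge1$ and $q_i=d$;*
- *(b) $\sum_{i\in I_-}1/s_i\ge\sum_{i\in I_-}1/q_i$;*
- *(c) $1/t\le\sum_{i\in I_+}1/s_i$.*

*Conversely, let $K$ be also nondegenerate and $w=1$. If (E) holds for $C_c^\infty$ data, even with $\mathcal C_*$ replaced by the restriction of $\mathcal C$ to the complement of $\operatorname{supp}f$, then (I) or (II) holds.*

For nondegenerate $K$ and $w=1$ this has the following consequences.

1. **Lebesgue exponents.** Strong type holds exactly when $\sigma<1$ and all $q_i>1$. Weak type holds exactly when $\sigma<1$, or $\sigma=1$ and $q_1,\dots,q_n\ne d$.

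2. **Lai's question.** The answer is negative, and $L^{d,1}$ cannot be enlarged in the Lorentz scale anywhere on $\sigma=1$. When $\sigma<1$, however, $L^{d,\infty}$ already suffices for the target $L^{r,\infty}$.

3. **Smaller endpoint targets.** Already for $n=1$, listing $\nabla A_1$ first, we obtain
$$L^q\times L^1\to L^{\frac q{q+1},\,q}\quad(d<q<\infty),\qquad L^1\times L^p\to L^{\frac p{p+1},\,p}\quad(d<p<\infty).$$
These second indices are optimal. In [L1, L2] they are $\infty$.

4. **A correction.** The condition $\sigma\le1$ implies $r\ge d/(d+n)$. The two are equivalent if $q_1,\dots,q_n$ lie on the same side of $d$, but not in general. For $d=n=2$ and $(q_1,q_2,p)=(\frac65,\infty,\frac65)$ we have $r=\frac35>\frac12$ but $\sigma=\frac76$, and even weak type fails (Example 1 below). So the main theorems of [L1, L2], as stated in the arXiv versions, are false for some exponents. The gap in [L1] is the assertion $q\ge1$ in Step 13 of the proof of Proposition 2.12. Theorem 1 contains every estimate of [L1, Theorem 1.1] that is valid for all standard kernels.

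For $\kappa\ge1$ put
$$\sigma_\kappa=\frac\kappa p+\sum_{i=1}^n\Big(\frac\kappa{q_i}-\frac1d\Big)_+ .$$

**Theorem 2.** *Let $K$ be standard and $1<\kappa<\infty$. If $\kappa\le\min_{i\ge1}q_i$ and $\sigma_\kappa\le1$, then strong type holds for every $w\in\mathcal A_\kappa$. If $K$ is nondegenerate, both conditions are necessary even for weak type to hold for every $w\in\mathcal A_\kappa$.*

For example, when $n=1$ and $p=q_1=d$, the class $\mathcal A_1$ of [L2] is enlarged to $\mathcal A_{(d+1)/2}$.

**Theorem 3.** *Let $w=1$.*

*(i) Let $K(z)=\Omega(z/|z|)|z|^{-d}$ with $\Omega(-\theta)=(-1)^{n+1}\Omega(\theta)$. Assume $\Omega\in L^1(S^{d-1})$ if $p>1$, and $\Omega\in L\log L(S^{d-1})$ if $p=1$. Then each of (I) and (II) implies (E).*

*(ii) Let $K$ be standard, $1\le p\le\infty$, and $d/(d+1)<q_1,\dots,q_n\le\infty$. Let $H^q$ be the real Hardy space, with $H^q=L^q$ for $q>1$. If $\sigma<1$, then*
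$$\|\mathcal C_*[A,f]\|_{L^r}\lesssim\|f\|_{L^p}\prod_{i=1}^n\|\nabla A_i\|_{H^{q_i}}.$$
*For nondegenerate $K$ the condition $\sigma<1$ is necessary.*

The case $p=1$ of (i) uses the preprint [LX]. Nothing else here depends on it.

**Method.** Lipschitz truncation combined with Whitney cubes comes from [CP, L1]. We use it at every level to prove an inequality for decreasing rearrangements. The main new step is to estimate the truncation errors in mixed $\ell^\rho(L^u)$ norms over the Whitney cubes.

## 2. A transference theorem

We take rearrangements with respect to $w\,dx$:
$$h^*(\tau)=\inf\{\lambda\ge0:w\{|h|>\lambda\}\le\tau\},\qquad \|h\|_{L^{q,s}(w)}\approx\|2^{j/q}h^*(2^j)\|_{\ell^s(\mathbb Z)}.$$
Let $M$ be the Hardy–Littlewood maximal operator. For a cube $Q$, let $\ell(Q)$ be its side length and $h_Q$ the unweighted mean of $h$. Put $d'=d/(d-1)$.

We use the following known facts, where $w\in\mathcal A_\kappa$ and $1\le\kappa<\infty$.

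**(F1)** We have $w(\mathbb R^d)=\infty$ and $\frac1{|Q|}\int_Q|h|\lesssim\big(\frac1{w(Q)}\int_Q|h|^\kappa w\big)^{1/\kappa}$. Also, $M$ is of weak type $(\kappa,\kappa)$ with respect to $w$, and is bounded on $L^{q,s}(w)$ for $q>\kappa$.

**(F2)** [AJ] For $1<\theta<\infty$,
$$\Big\|\Big(\sum_j(Mh_j)^\theta\Big)^{1/\theta}\Big\|_{L^{\kappa,\infty}(w)}\lesssim\Big\|\Big(\sum_j|h_j|^\theta\Big)^{1/\theta}\Big\|_{L^\kappa(w)}.$$

**(F3)** [PR, Corollary 1.15] If $\kappa=1$ and $h\in W^{1,1}_{\rm loc}$, then
$$\Big(\frac1{w(Q)}\int_Q|h-h_Q|^{d'}w\Big)^{1/d'}\lesssim\frac{\ell(Q)}{w(Q)}\int_Q|\nabla h|\,w.$$

**(F4)** If $z$ is a Lebesgue point of $h\in W^{1,1}_{\rm loc}$ and $\operatorname{dist}(z,Q)\le4\operatorname{diam}Q$, then $|h(z)-h_Q|\lesssim\ell(Q)M|\nabla h|(z)$. This is the usual telescoping of Poincaré's inequality.

A *Hajłasz gradient* of $h$ is a measurable $g:\mathbb R^d\to[0,\infty]$ such that
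$$|h(x)-h(y)|\le|x-y|\,(g(x)+g(y))\qquad\text{for all }x\ne y.$$
Exceptional null sets are absorbed by putting $g=\infty$ on them. By (F4), each $h\in W^{1,1}_{\rm loc}$ has the Hajłasz gradient equal to $C_dM|\nabla h|$ at its Lebesgue points and to $\infty$ elsewhere. We call this one *canonical*.

We work in one of two settings:

- **(S1)** $\kappa=1$, $w=1$, and $\sup_R\int_{R<|z|<2R}|K|<\infty$;
- **(S2)** $1\le\kappa<\infty$, $w\in\mathcal A_\kappa$, and $|K(z)|\lesssim|z|^{-d}$.

The pair $(p,s_0)$ is as in (E). Each index $i\ge1$ has one of two types.

- *Hajłasz type:* $0<q_i,s_i\le\infty$, with $s_i=\infty$ if $q_i=\infty$, and $A_i$ has a Hajłasz gradient $g_i$. Put $N_i=\|g_i\|_{L^{q_i,s_i}(w)}$.
- *$L^1$ type:* $\kappa=q_i=s_i=1$ and $A_i\in W^{1,1}_{\rm loc}$. Put $N_i=\|\nabla A_i\|_{L^1(w)}$ and let $g_i$ be canonical. Then $\|g_i\|_{L^{1,\infty}(w)}\lesssim N_i$.

**Theorem 4.** *Assume (S1) or (S2). Assume that, for all Lipschitz $B_1,\dots,B_n$ and each $\kappa<u<\infty$,*
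$$\|\mathcal C_*[B,h]\|_{L^u(w)}\lesssim\|h\|_{L^u(w)}\prod_{i=1}^n\operatorname{Lip}B_i.\tag{Lip}$$
*If $p=1$, assume also the corresponding $L^1(w)\to L^{1,\infty}(w)$ bound. Suppose that either*

- *(I′) $\sigma_\kappa<1$ and $1/t\le1/s_0+\sum1/s_i$, the sum running over indices of Hajłasz type; or*
- *(II′) $\kappa=1$ and (II) holds.*

*Then $\|\mathcal C_*[A,f]\|_{L^{r,t}(w)}\lesssim\|f\|_{L^{p,s_0}(w)}\prod_{i=1}^nN_i$.*

## 3. Proof of Theorem 4

We may assume that the $A_i$ are real and that $\|f\|_{L^{p,s_0}(w)}=N_i=1$. Put
$$g_0=|f|,\qquad D=\kappa d,\qquad\alpha_i=(1/q_i-1/D)_+\quad(i\ge1).$$
Fix $\delta>0$, small in terms of the exponents. Define
$$c_i(k)=\sup_{j\in\mathbb Z}2^{-\delta|j-k|}\,2^{j/q_i}g_i^*(2^j)\quad\text{if }q_i<\infty,\qquad c_i\equiv1\quad\text{if }q_i=\infty.$$
These are slowly varying majorants, like Tao's frequency envelopes. They satisfy
$$g_i^*(2^j)\le2^{-j/q_i}c_i(j),\qquad c_i(j)\le2^{\delta|j-k|}c_i(k),\qquad c_i\lesssim1.\tag{1}$$
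Moreover $\|c_i\|_{\ell^{s_i}}\lesssim1$ unless $i$ has $L^1$ type. For $s_i<\infty$, this follows by bounding the supremum in $c_i^{s_i}$ by a sum.

Let $\Lambda=\{0,\dots,n\}$ in case (I′), and $\Lambda=I_+$ in case (II′). We shall prove
$$\big(\mathcal C_*[A,f]\big)^*(2^{k+n+1})\lesssim2^{-k/r}\prod_{i\in\Lambda}c_i(k)\qquad(k\in\mathbb Z).\tag{2}$$
By Hölder's inequality and the hypothesis on $t$, we have $\|\prod_{i\in\Lambda}c_i\|_{\ell^t}\lesssim1$. So (2) implies the theorem.

### 3.1. Lipschitz truncation

Fix $k$. For $i\ge1$ let
$$\lambda_i=g_i^*(2^{k-n})\lesssim2^{-k/q_i}c_i(k).$$
Since $n2^{-n}<1$, there is an open set $G=G_k$ containing $\bigcup_{i\ge1}\{g_i>\lambda_i\}$ with $w(G)\le2^k$. Decompose $G$ into disjoint Whitney cubes $Q$, with
$$\operatorname{diam}Q\le\operatorname{dist}(Q,G^c)\le4\operatorname{diam}Q.$$

On $G^c$ the function $A_i$ is $2\lambda_i$-Lipschitz. Let $B_i=B_i^k$ be a $2\lambda_i$-Lipschitz extension of $A_i|_{G^c}$ to $\mathbb R^d$. Put
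$$b_i=A_i-B_i,\qquad\gamma_i=(g_i+\lambda_i)1_G\quad(i\ge1),\qquad\gamma_0=|f|1_G.$$
Then $b_i=0$ off $G$. For distinct $y,y'\in G$,
$$|b_i(y)-b_i(y')|\le|y-y'|(\gamma_i(y)+\gamma_i(y')),\qquad|b_i(y)|\le3\operatorname{dist}(y,G^c)\,\gamma_i(y).\tag{3}$$
For $0\le i\le n$ and $j\le k$,
$$\gamma_i^*(2^k)=0,\qquad\gamma_i^*(2^j)\le2g_i^*(2^{j-n})\lesssim2^{-j/q_i}c_i(j).\tag{4}$$

For nonempty $S\subset\{1,\dots,n\}$ define
$$T_S(x)=1_{G^c}(x)\int_G\frac{|K(x-y)|}{|x-y|^{|S|}}\,|f(y)|\prod_{i\in S}|b_i(y)|\,dy.$$
If $x\notin G$, then $A_i(x)-A_i(y)=B_i(x)-B_i(y)-b_i(y)$. Expanding the product gives, on $G^c$,
$$\mathcal C_*[A,f]\le\mathcal C_*[B,f]+\sum_{S\ne\emptyset}T_S\prod_{i\ge1,\ i\notin S}2\lambda_i.$$
The right side has $2^n$ terms, and $w(G)\le2^k$. Hence
$$\big(\mathcal C_*[A,f]\big)^*(2^{k+n+1})\lesssim\big(\mathcal C_*[B,f]\big)^*(2^k)+\sum_{S\ne\emptyset}T_S^*(2^k)\prod_{i\ge1,\ i\notin S}\lambda_i.\tag{5}$$

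### 3.2. The Lipschitz term

We show that the first term on the right of (5) obeys the bound in (2). The hypotheses leave three cases.

*Case $p=1$.* We are in case (II′), so $0\notin\Lambda$. The weak $(1,1)$ hypothesis gives the bound $2^{-k}\prod_i\lambda_i$, which suffices.

*Case $\kappa<p<\infty$.* Choose $\kappa<u<p<v<\infty$. Write $f=f_1+f_2$ with $f_1=f1_{\{|f|>f^*(2^k)\}}$. By (1), for small $\delta$,
$$\|f_1\|_{L^u(w)}^u\lesssim\sum_{j\le k}2^{j(1-u/p)}c_0(j)^u\lesssim2^{k(1-u/p)}c_0(k)^u,$$
$$\|f_2\|_{L^v(w)}^v\lesssim\sum_{j\ge k}2^{j(1-v/p)}c_0(j)^v\lesssim2^{k(1-v/p)}c_0(k)^v.$$
Now (Lip) and Chebyshev's inequality give the bound $2^{-k/p}c_0(k)\prod_i\lambda_i$.

*Case $p=\infty$.* Fix a finite $v>\max(r,\kappa)$. Suppose that $F_1,\dots,F_n$ are Lipschitz, and that some $F_l$ vanishes off an open set $O$ with $w(O)<\infty$. We claim that
$$\|\mathcal C_*[F,f]\|_{L^v(w)}\lesssim w(O)^{1/v}\prod_i\operatorname{Lip}F_i.\tag{6}$$
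For $f1_O$ this is (Lip). The function $\mathcal C_*[F,f1_{O^c}]$ vanishes off $O$. For $x\in O$ and $y\notin O$, put $h=\operatorname{dist}(x,O^c)$. Then $|F_l(x)-F_l(y)|\le h\operatorname{Lip}F_l$ and $|x-y|\ge h$. Since $\int_{|z|\ge h}|K(z)|\,h|z|^{-1}dz\lesssim1$, we get
$$\mathcal C_*[F,f1_{O^c}]\lesssim1_O\prod_i\operatorname{Lip}F_i.$$
This proves (6).

Now use the truncations $B^j$ for all $j\ge k$. Since $\prod_i\operatorname{Lip}B_i^j\lesssim2^{-j/r}$, each fixed truncated integral with symbols $B^j$ tends to $0$ as $j\to\infty$.

By multilinearity, the difference of the integrals with symbols $B^j$ and $B^{j+1}$ is a sum of $n$ integrals. Each has one symbol $B_l^j-B_l^{j+1}$, which vanishes off $G_j\cup G_{j+1}$. Its other symbols come from $B^j$ or $B^{j+1}$. Telescoping and using (6) and (1), we obtain
$$\|\mathcal C_*[B^k,f]\|_{L^v(w)}\lesssim\sum_{j\ge k}2^{j(1/v-1/r)}\prod_{i=0}^nc_i(j)\lesssim2^{k(1/v-1/r)}\prod_{i=0}^nc_i(k).$$
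Chebyshev's inequality finishes this case.

### 3.3. Mixed norms on the Whitney cubes

For $0<u,\rho\le\infty$ put
$$[h]_{u,\rho}=\big\|\big(\|h\|_{L^u(Q,w)}\big)_Q\big\|_{\ell^\rho}.$$
These quantities satisfy Hölder's inequality in both exponents. Define
$$\beta_i=\frac{w(Q)^{1/D}}{\ell(Q)}\,|b_i|\quad\text{on }Q.$$
In setting (S1), $\beta_i=|b_i|$.

**Lemma 1.** *Let $m=|S|\ge1$ and $1/\rho=1/\kappa+m/D$. Then*
$$\|T_S\|_{L^{\rho,\infty}(w)}\lesssim\Big[f\prod_{i\in S}\beta_i\Big]_{\kappa,\rho}.$$

*Proof.* Let $e_Q=\int_Q|f|\prod_{i\in S}|b_i|\,dy$. Discard the cubes with $e_Q=0$.

In setting (S1), $\rho=d/(d+m)$. Given $\lambda>0$, put $R_Q=(e_Q/\lambda)^{1/(d+m)}$ and
$$Y=\bigcup_Q\{x\notin G:\operatorname{dist}(x,Q)<R_Q\}.$$
The set indexed by $Q$ is empty unless $R_Q>\operatorname{diam}Q$. So $|Y|\lesssim\sum R_Q^d$. By Fubini's theorem,
$$\int_{Y^c}T_S\lesssim\sum_Qe_QR_Q^{-m}=\lambda\sum_QR_Q^d.$$
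Hence $|\{T_S>\lambda\}|\lesssim\sum R_Q^d=\lambda^{-\rho}\sum e_Q^\rho$, as required.

In setting (S2), put $\theta=1+m/d=\kappa/\rho$ and $a_Q=\ell(Q)^{-d-m}e_Q$. For $x\notin G$ and $y\in Q$ we have $(\ell(Q)/|x-y|)^d\lesssim M1_Q(x)$. Thus $T_S\lesssim\sum_Qa_Q(M1_Q)^\theta$. Applying (F2) to the functions $a_Q^{1/\theta}1_Q$ gives
$$\|T_S\|_{L^{\rho,\infty}(w)}^\rho\lesssim\sum_Qa_Q^\rho\,w(Q).$$
Finally, by (F1),
$$a_Q=\frac{w(Q)^{-m/D}}{|Q|}\int_Q|f|\prod_{i\in S}\beta_i\lesssim w(Q)^{-1/\rho}\Big\|f\prod_{i\in S}\beta_i\Big\|_{L^\kappa(Q,w)}.\qquad\square$$

For $i\ge1$ and $j\le k$ put
$$U_i(j)=\sum_{l=j}^k2^{l(1/D-1/q_i)}c_i(l).$$

**Lemma 2.** *We have $\big[\beta_i1_{\{\gamma_i\le\gamma_i^*(2^j)\}}\big]_{\infty,D}\lesssim U_i(j)$.*

*Proof.* We begin with Hajłasz's chaining argument [H]. Drop the index $i$ and fix $Q$. Put
$$E_l=Q\cap\{\gamma>2^l\},\qquad m_l=\sup_{Q\setminus E_l}|b|,$$
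with $\sup\emptyset=0$. By (3), $m_l\lesssim2^l\ell(Q)$. In particular $m_l\to0$ as $l\to-\infty$.

We claim that $m_{l+1}\le m_l+C2^l|E_l|^{1/d}$. If $|E_l|=|Q|$, this follows from the preceding bound. Otherwise take $y\in Q\setminus E_{l+1}$ and $|E_l|^{1/d}<h<\ell(Q)$. A subcube of $Q$ of side $h$ containing $y$ also contains a point $y'\notin E_l$. By (3), $|b(y)|\le m_l+3\sqrt d\,2^lh$. Letting $h\downarrow|E_l|^{1/d}$ proves the claim.

If $2^l<\gamma(y)\le2^{l+1}$, summing the claim gives
$$|b(y)|\lesssim\sum_{l'\le l}2^{l'}|E_{l'}|^{1/d}\lesssim\int_0^{\gamma(y)}|Q\cap\{\gamma>\lambda\}|^{1/d}\,d\lambda.$$
If $\gamma(y)=0$, then $b(y)=0$ by (3). By (F1), $|E|^{1/d}\lesssim\ell(Q)(w(E)/w(Q))^{1/D}$ for $E\subset Q$. Therefore
$$\beta(y)\lesssim\int_0^{\gamma(y)}w(Q\cap\{\gamma>\lambda\})^{1/D}\,d\lambda\qquad\text{for a.e. }y\in Q.$$

Minkowski's inequality in $\ell^D$ now bounds the quantity in the lemma by a constant times
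$$\int_0^{\gamma^*(2^j)}w\{\gamma>\lambda\}^{1/D}d\lambda\le\sum_{l=j}^{k-1}\gamma^*(2^l)\,2^{(l+1)/D}.$$
Here we split the integral at the points $\gamma^*(2^l)$ and used $\gamma^*(2^k)=0$. Now apply (4). $\square$

**Lemma 3.** *Let $P\subset\{1,\dots,n\}$, possibly empty. Let $0<u<\infty$ and $1/\tau=1/u+|P|/D$. Then*
$$\Big[f\prod_{i\in P}\beta_i\Big]_{u,\tau}^\tau\lesssim\sum_{j<k}\Big(2^{j(1/u-1/p)}c_0(j)\prod_{i\in P}U_i(j)\Big)^\tau.$$

*Proof.* The sets
$$W_j=\bigcup_{i\in P\cup\{0\}}\{\gamma_i>\gamma_i^*(2^j)\}$$
increase with $j$ and satisfy $w(W_j)\le(n+1)2^j$. Also $W_k\supset G\cap\{f\ne0\}$. So the disjoint sets $V_j=W_{j+1}\setminus W_j$, $j<k$, cover $G\cap\{f\ne0\}$ up to a null set.

Since $\tau\le u$, the quantity $[\,\cdot\,]_{u,\tau}^\tau$ is subadditive on disjointly supported functions. By Hölder's inequality,
$$\Big[1_{V_j}f\prod_{i\in P}\beta_i\Big]_{u,\tau}\le\|f1_{V_j}\|_{L^u(w)}\prod_{i\in P}[\beta_i1_{V_j}]_{\infty,D}.$$
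On $V_j$ we have $\gamma_i\le\gamma_i^*(2^j)$ for all $i\in P\cup\{0\}$. Apply (4) to the first factor and Lemma 2 to the others. $\square$

**Lemma 4.** *If $i$ has $L^1$ type, then $[\beta_i]_{d',1}\lesssim1$.*

*Proof.* Let $z$ be a point of $G^c$ nearest to $Q$. Then $g_i(z)\le\lambda_i$ and $A_i(z)=B_i(z)$. By (F4),
$$|b_i|\le|A_i-(A_i)_Q|+C\lambda_i\ell(Q)\quad\text{on }Q.$$
By (F3), $\|\beta_i\|_{L^{d'}(Q,w)}\lesssim\int_Q(|\nabla A_i|+\lambda_i)\,w$. Sum over $Q$ and use $\lambda_iw(G)\lesssim1$. $\square$

### 3.4. The error terms

Fix $S\ne\emptyset$. Put $S_0=S\cup\{0\}$ and $1/\rho=1/\kappa+|S|/D$. By (5), §3.2 and Lemma 1, inequality (2) follows once we prove
$$\Big[f\prod_{i\in S}\beta_i\Big]_{\kappa,\rho}\lesssim2^{k(1/\rho-\sum_{i\in S_0}1/q_i)}\prod_{i\in S_0\cap\Lambda}c_i(k).\tag{7}$$

**Case (I′).** By (1),
$$U_i(j)\le(k-j+1)\,2^{(k-j)(\alpha_i+\delta)}\,2^{k(1/D-1/q_i)}c_i(k).$$
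Apply Lemma 3 with $P=S$ and $u=\kappa$. The $j$-th bracket there is at most the right side of (7) multiplied by
$$(k-j+1)^n\,2^{-(k-j)\left(\frac1\kappa-\frac1p-\sum_{i\in S}\alpha_i-(n+1)\delta\right)}.$$
We have $\frac1\kappa-\frac1p-\sum_{i\in S}\alpha_i\ge(1-\sigma_\kappa)/\kappa>0$. So the series converges for small $\delta$, and (7) follows.

**Case (II′).** Now $\kappa=1$ and $D=d$. Partition $S=V\cup J\cup P$. Here $V$ consists of the indices with $q_i\ge d$, $J$ consists of those of $L^1$ type, and $P$ is the rest.

For $i\in V$, let $j\to-\infty$ in Lemma 2. This gives
$$[\beta_i]_{\infty,d}\lesssim\sum_{l\le k}2^{l(1/d-1/q_i)}c_i(l)\lesssim\begin{cases}2^{k(1/d-1/q_i)}c_i(k),&q_i>d,\\ 1,&q_i=d.\end{cases}\tag{8}$$
The second line uses (a), which gives $\|c_i\|_{\ell^1}\lesssim1$.

Next put
$$\frac1u=1-\frac{|J|}{d'},\qquad\frac1\tau=\frac1u+\frac{|P|}d,\qquad\nu=\frac1u-\frac1p-\sum_{i\in P}\alpha_i.$$
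Then $\nu=1-\frac1p-\sum_{i\in J\cup P}\alpha_i$. Since $\sigma=1$, we have $\nu\ge0$, with equality only if $J\cup P=I_-\setminus\{0\}$. In particular $1/u\ge0$. We claim that
$$\Big[f\prod_{i\in P}\beta_i\Big]_{u,\tau}\lesssim2^{k\nu}.\tag{9}$$

If $u=\infty$, then $P=\emptyset$, $p=\tau=\infty$ and $\nu=0$, so (9) is trivial.

Let $u<\infty$. For $i\in P$ we have $\alpha_i>0$, and hence $U_i(j)\lesssim2^{-j\alpha_i}c_i(j)$. By Lemma 3,
$$\Big[f\prod_{i\in P}\beta_i\Big]_{u,\tau}^\tau\lesssim\sum_{j<k}\Big(2^{j\nu}\prod_{i\in P\cup\{0\}}c_i(j)\Big)^\tau.$$
If $\nu>0$, then (9) follows from $c_i\lesssim1$. If $\nu=0$, then $I_-=\{0\}\cup J\cup P$. Each index of $J$ contributes $1$ to both sides of (b), so
$$\frac1\tau=\sum_{i\in P\cup\{0\}}\frac1{q_i}\le\sum_{i\in P\cup\{0\}}\frac1{s_i}.$$
Hölder's inequality for sequences then gives (9).

Finally, combine (8), Lemma 4 and (9) by Hölder's inequality for mixed norms. The exponents match, because
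$$\frac{|J|}{d'}+\frac1u=1,\qquad\frac{|V|}d+|J|+\frac1\tau=\frac1\rho,\qquad\nu+\sum_{i\in V}\Big(\frac1d-\frac1{q_i}\Big)=\frac1\rho-\sum_{i\in S_0}\frac1{q_i}.$$
This proves (7), and with it Theorem 4. $\blacksquare$

## 4. Sufficiency in Theorems 1–3

For standard $K$ and Lipschitz $B_i$, the commutator is a Calderón–Zygmund operator with constants $O(\prod_i\operatorname{Lip}B_i)$, by [CJ]. The weighted theory of maximal Calderón–Zygmund operators gives (Lip) for $w\in\mathcal A_\kappa$, and its weak $(1,1)$ version for $w\in\mathcal A_1$. See also [L2, Proposition 3.1].

**Theorem 1.** Apply Theorem 4 with $\kappa=1$. Indices with $q_i=1$ have $L^1$ type. The others have Hajłasz type, with canonical gradients controlled by (F1).

**Theorem 2.** By openness of the Muckenhoupt condition, $w\in\mathcal A_{\kappa_1}$ for some $1<\kappa_1<\kappa$. Then $\sigma_{\kappa_1}\le(\kappa_1/\kappa)\sigma_\kappa<1$. Since all $q_i>\kappa_1$, (F1) controls the canonical gradients. Apply case (I′) with $\kappa_1$.

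**Theorem 3(i).** We are in setting (S1). By the parity of $\Omega$, a truncated integral with Lipschitz symbols equals
$$\frac12\int_{S^{d-1}}\Omega(\theta)\int_{\varepsilon<|s|<R}\prod_i\big(B_i(x)-B_i(x-s\theta)\big)\,h(x-s\theta)\,\frac{ds}{s^{n+1}}\,d\theta.$$
The one-dimensional maximal commutators are bounded on $L^u(\mathbb R)$ for $1<u<\infty$, with norm $O(\prod_i\operatorname{Lip}B_i)$. This follows from [CM] and Cotlar's inequality. Fubini's theorem and Minkowski's inequality now give (Lip) for $\Omega\in L^1$.

For $p=1$ we use [LX, Theorem 1.1]. It concerns kernels $\Omega(x-y)k(x,y)$, where $\Omega\in L\log L$ is homogeneous of degree zero and $k$ satisfies the Calderón–Zygmund size and Hölder conditions. It states that the maximal truncation is of weak type $(1,1)$ if it is bounded on $L^2$. Take $k(x,y)=|x-y|^{-d-n}\prod_i(B_i(x)-B_i(y))$. Then conclude as for Theorem 1.

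**Theorem 3(ii).** Let $d/(d+1)<q\le1$. By [KS, Theorem 1], a function $h$ with $\nabla h\in H^q$ has a Hajłasz gradient $g$ with $\|g\|_{L^q}\lesssim\|\nabla h\|_{H^q}$. So all indices have Hajłasz type, and (I′) applies with $s_i=q_i$ and $t=r$.

## 5. Necessity

Rotate coordinates and multiply $K$ by a constant. We may then assume, for $e=e_1$ and some $0<\eta\le1/10$, that
$$\operatorname{Re}K(z)\gtrsim|z|^{-d}\quad\text{on }\bigcup_{R>0}B(Re,3\eta R).$$
Fix $\varphi\in C_c^\infty(B(0,2\eta))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,\eta)$. Put
$$\varphi_\varepsilon(x)=\varphi(x/\varepsilon),\qquad\psi_R(x)=R\,\varphi(x/R-e),\qquad X_R=B(Re,\eta R).$$

The *basic configuration* at scales $0<\varepsilon\le R$ has $f=\varphi_\varepsilon$. Some number $m$ of the symbols are *inner*, $A_i=-\varphi_\varepsilon$. The others are *outer*, $A_i=\psi_R$.

For $x\in X_R$ and $y\in\operatorname{supp}f$, the difference $A_i(x)-A_i(y)$ equals $\varphi_\varepsilon(y)$ for inner symbols and $R$ for outer ones. Hence
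$$\operatorname{Re}\mathcal C[A,f]\gtrsim\varepsilon^dR^{-d-m}\quad\text{on }X_R.\tag{10}$$

We also use an elementary computation. If $E_1,\dots,E_N$ are disjoint and $|E_k|\approx a^k$ for a fixed positive $a\ne1$, then
$$\Big\|\sum_{k=1}^N|E_k|^{-1/q}1_{E_k}\Big\|_{L^{q,s}}\approx N^{1/s}.\tag{11}$$

### 5.1. Theorem 1

Assume (E) in the weak form stated in the theorem.

**Example 1: $\sigma\le1$.** Take $\varepsilon=1$, and let the inner indices be those with $q_i<d$. The outer gradients have norms $\approx R^{d/q_i}$. By (10),
$$R^{-d-m+d/r}\lesssim\prod_{i\text{ outer}}R^{d/q_i},\qquad\text{that is,}\qquad R^{d(\sigma-1)}\lesssim1.$$
Let $R\to\infty$. For the exponents in consequence 4 of §1, the input norms are independent of $R$, while the output norm is $\gtrsim R^{1/3}$.

In Examples 2–4 we assume $\sigma=1$. In Examples 2 and 3 the inner indices are those with $q_i\le d$, so that
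$$d+m+\sum_{i\in I_+}d/q_i=d/r.\tag{12}$$

**Example 2: condition (a).** Suppose $q_j=d$ with $j\ge1$. Take $\varepsilon=1$ and $R=4^N$, but replace $A_j$ by $-\sum_{k=1}^N\varphi_{4^k}$. This function vanishes on $X_R$ and equals $-N$ on $\operatorname{supp}f$. So (10) gains a factor $N$. By (11), $\|\nabla A_j\|_{L^{d,s_j}}\lesssim N^{1/s_j}$. The powers of $R$ cancel by (12), leaving $N\lesssim N^{1/s_j}$.

**Example 3: condition (c).** Take $\varepsilon=1$ and $R_k=4^k$. For $i\in I_+$ use
$$A_i=\sum_{k=1}^NR_k^{-d/q_i}\psi_{R_k}.$$
The summands have disjoint supports. By (10) and (12), $|\mathcal C[A,f]|\gtrsim R_k^{-d/r}$ on $X_{R_k}$. By (11), $N^{1/t}\lesssim\prod_{i\in I_+}N^{1/s_i}$.

The next two examples use *superposition*. Given finitely many configurations, translate them far apart and add their corresponding inputs. The contribution of one copy of $f$ to the test set of another copy tends to $0$ as the separation grows. So all the lower bounds persist up to a factor $2$.

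**Example 4: condition (b).** Let the inner indices be those with $q_i<d$, and let $\varepsilon_k=4^{-k}$. For $1\le k\le N$ consider the configuration
$$f=\varepsilon_k^{-d/p}\varphi_{\varepsilon_k},\qquad A_i=-\varepsilon_k^{1-d/q_i}\varphi_{\varepsilon_k}\ \ (\text{inner}),\qquad A_i=\psi_1\ \ (\text{outer}).$$
By (10) its output is $\gtrsim\varepsilon_k^{d(1-\sigma)}=1$ on $X_1$. After superposition the output has norm $\gtrsim N^{1/r}$.

The input norms are $\lesssim N^{1/s_i}$ for $i\in I_-$, by (11). They are $\approx N^{1/q_i}$ for $i\notin I_-$. Therefore
$$\frac1r\le\sum_{i\in I_-}\frac1{s_i}+\sum_{i\notin I_-}\frac1{q_i},$$
which is (b).

In Examples 5 and 6 we assume $\sigma<1$. Then $p>1$. Since $1-1/d\ge1/2$, at most one $q_j$ equals $1$.

**Example 5: condition (I) when no $q_j$ equals $1$.** Superpose the configurations
$$f=R_k^{-d/p}\varphi_{R_k},\qquad A_i=R_k^{-d/q_i}\psi_{R_k}\qquad(R_k=4^k,\ 1\le k\le N).$$
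The $k$-th output is $\gtrsim R_k^{-d/r}$ on a translate of $X_{R_k}$. By (11), $N^{1/t}\lesssim\prod_{i=0}^nN^{1/s_i}$.

**Example 6: condition (I) when $q_j=1$.** Here a single jump of $A_j$ serves all scales. Let $L\ge10$ be a large constant and $\varepsilon_k=L^{-k}$. Put
$$Z_k=\{0\}\times\big(L\varepsilon_k\mathbb Z^{d-1}\cap[0,1]^{d-1}\big),\qquad\Phi_k^\pm(x)=\sum_{z\in Z_k}\varphi_{\varepsilon_k}(x-z\mp\varepsilon_ke).$$
The functions $\Phi_k^\pm$ have disjoint supports, of measure $\approx_L\varepsilon_k$. Define
$$f=\sum_{k=1}^N\varepsilon_k^{-1/p}\Phi_k^-,\qquad A_i=\sum_{k=1}^N\varepsilon_k^{1-1/q_i}\Phi_k^+\quad(i\ne j).$$
By (11), the corresponding input norms are $\lesssim N^{1/s_i}$.

Choose $A_j\in C_c^\infty(\{x_1<0\})$ equal to $-1$ on $\operatorname{supp}f$, with $\|\nabla A_j\|_{L^1}\lesssim1$ uniformly in $N$. Minus a mollified indicator of a box will do.

For $z\in Z_k$ and $x\in B(z+\varepsilon_ke,\eta\varepsilon_k)$,
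$$\mathcal C[A,f](x)=\prod_{i\ge1,\ i\ne j}\varepsilon_k^{1-1/q_i}\int\frac{K(x-y)}{|x-y|^n}f(y)\,dy.$$
The integral has three parts.

- The bump of $f$ centred at $z-\varepsilon_ke$ contributes real part at least $c\,\varepsilon_k^{-n-1/p}$, with $c>0$ independent of $L$.
- The other bumps of generation $k$ contribute $O(L^{-d-n}\varepsilon_k^{-n-1/p})$, by summing over the lattice.
- Generation $l\ne k$ lies in the slab $-2\varepsilon_l<y_1<-\varepsilon_l/2$. It contributes $O\big(\varepsilon_l^{1-1/p}(\varepsilon_k+\varepsilon_l)^{-n-1}\big)$. The sum over $l\ne k$ is $O\big(\varepsilon_k^{-n-1/p}\sum_{h\ge1}L^{-h(1-1/p)}\big)$.

Since $p>1$, the first part dominates when $L$ is large. Thus $|\mathcal C[A,f]|\gtrsim\varepsilon_k^{-1/r}$ on disjoint sets of measure $\approx_L\varepsilon_k$. By (11),
$$N^{1/t}\lesssim\prod_{0\le i\le n,\ i\ne j}N^{1/s_i}.$$
This is (I), and Theorem 1 is proved. $\blacksquare$

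### 5.2. Theorem 2

Assume weak type for all $w\in\mathcal A_\kappa$, and let $1<\kappa_1<\kappa$.

First take $w=|x|^{d(\kappa_1-1)}\in\mathcal A_\kappa$. Use the basic configuration with $R=1$, the inner indices being those with $q_i<d\kappa_1$. We have
$$\|\varphi_\varepsilon\|_{L^p(w)}\approx\varepsilon^{d\kappa_1/p},\qquad\|\nabla\varphi_\varepsilon\|_{L^q(w)}\approx\varepsilon^{d\kappa_1/q-1}.$$
By (10), $\varepsilon^d\lesssim\varepsilon^{d\sigma_{\kappa_1}}$. Letting $\varepsilon\to0$ gives $\sigma_{\kappa_1}\le1$.

Next take $w=\big||x|-\frac12\big|^{a}$ with $a=\kappa_1-1$. We check that $w\in\mathcal A_\kappa$. It is essentially constant on balls whose doubles miss the sphere $|x|=\frac12$. On any other ball, of radius $\varrho$, the means of $w$ and $w^{-1/(\kappa-1)}$ are $O(\varrho^a)$ and $O(\varrho^{-a/(\kappa-1)})$, because $a<\kappa-1$.

Fix $j\ge1$. Let $f=\varphi$ and $A_i=\psi_1$ for $i\ne j$. Let $A_j$ be smooth, equal to $-1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge\frac12+\varepsilon$, with $|\nabla A_j|\lesssim1/\varepsilon$. For small $\varepsilon$ the output is $\gtrsim1$ on $X_1$, while $\|\nabla A_j\|_{L^{q_j}(w)}\lesssim\varepsilon^{\kappa_1/q_j-1}$. Hence $\kappa_1\le q_j$.

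Letting $\kappa_1\uparrow\kappa$ gives both conditions. $\blacksquare$

### 5.3. Theorem 3(ii)

In Examples 1 and 3, every symbol with $q_i\le1$ is the fixed function $-\varphi$. Its partial derivatives are smooth, compactly supported and of mean zero. So they lie in $H^q$ for $q>d/(d+1)$, and both examples apply unchanged.

Example 1 gives $\sigma\le1$. If $\sigma=1$, Example 3 gives $1/r\le\sum_{i\in I_+}1/q_i$, which contradicts (12). Hence $\sigma<1$. $\blacksquare$
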